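\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmi}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{{\bf A short proof of Rains's asymptotic bound\\ for self-dual codes and lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains proved a general bound on the gap of a power series of Gleason type
with nonnegative coefficients. It contains the Krasikov--Litsyn bound for
doubly-even self-dual codes and its analogue for even unimodular lattices.
We prove his theorem, under the same hypotheses, from a single contour
integral. No individual coefficient is estimated, and neither Lagrange
inversion nor the saddle-point method is needed. As a supplement, we use
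the same integral to show that the inequality is always strict.
\end{abstract}

\section{Introduction}

A doubly-even self-dual binary code of length $n$ has minimum distance
$d\le 4[n/24]+4$ \cite{MS}, and Mallows, Odlyzko, and Sloane \cite{MOS}
showed that $n/6-d$ tends to infinity with $n$. Krasikov and Litsyn lowered
the constant $1/6$, first in \cite{KL1} and then further in \cite{KL2}:

\begin{thmi}
Along any sequence of doubly-even self-dual binary codes with $n\to\infty$,
\[
\limsup \frac dn\le \frac{1-5^{-1/4}}{2}.
\]
\end{thmi}

\noindent Rains \cite[Theorem 3.6]{R} recognized this as a special case of
a theorem about power series with nonnegative coefficients, which also
covers ternary codes, codes over $\mathbb Z_4$, and even modular lattices.
His proof takes a linear relation among the coefficients of the series and
writes its weights by the B\"urmann--Lagrange formula. It then finds the
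sign of each weight by the saddle-point method. The estimates must remain
uniform as the saddle point approaches the origin, and this requires separate
treatment of two ranges. We know of no other proof of the general theorem.

In this paper we estimate values of the series instead of coefficients. For
a code with weight enumerator $W$, the argument is as follows. Put
$y_0=(1-5^{-1/4})/(1+5^{-1/4})$ and fix $y$ slightly larger than $y_0$. If
$d/n$ stays above the bound by a fixed amount, the residue theorem gives
\begin{equation}\label{eq:binomial}
W(1,y)-1\sim 2^{-n/2}(1+y)^n .
\end{equation}
But $y^{-d}(W(1,y)-1)$ is nondecreasing in $y$. Together with
\eqref{eq:binomial}, this forces $\limsup d/n\le y/(1+y)$, and
$y_0/(1+y_0)$ is the Krasikov--Litsyn constant. The general case is no
harder.

Several ingredients have precedents. The general setting and the two points
$t_0,t'_0$ that determine the bound are due to Rains. The comparison of the
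weight distribution with the binomial distribution is the idea of Krasikov
and Litsyn, who reach it by linear programming. Our integration kernel is the
classical generating function of the Faber polynomials. Duke and Jenkins
\cite{DJ} moved a contour across two poles of this kernel to locate zeros of
modular forms, and Jenkins and Rouse \cite{JR} applied their integral formula
to extremal lattices. Separating the leading terms of a modular invariant
series from the rest, and comparing the parts at dual points, is familiar
from conformal field theory \cite{HKS}. The step we add is to move the
contour in opposite directions for the two parts, after which the triangle
inequality is the only estimate required.

Section \ref{sec:lemmas} contains the contour integral, and Section
\ref{sec:main} deduces Rains's theorem (Theorem \ref{thm:main}). These two
sections are the whole proof. Section \ref{sec:apps} computes the constants
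for codes and lattices. Section \ref{sec:ext}, on which nothing else depends,
shows that the bound is never sharp. We do not treat the variants for shadows
and quantum codes in \cite[Section 5]{R}, which are not special cases of the
main theorem.

\section{Lemmas}\label{sec:lemmas}

For a Laurent series $p$, we write $p\succeq0$ if all its coefficients are
nonnegative. In that case $|p(t)|\le p(|t|)$ wherever $p$ converges
absolutely.

\begin{lem}\label{lem:roots}
Let $u(t)=t^{-1}+u_0+u_1t+\cdots\succeq0$ converge for $0<|t|<R$, and suppose
that $u(a)=u(b)=w$ with $0<a<b<R$. Then $u'(a)<0<u'(b)$, and $\Re u(t)<w$ at
every point of the annulus $a\le|t|\le b$ other than $a$ and $b$.
\end{lem}

\begin{proof}
Since $u''>0$ on $(0,R)$, we have $u'(a)<0<u'(b)$ and $u<w$ on $(a,b)$.
Termwise comparison gives $\Re u(t)\le u(|t|)$, and the term $t^{-1}$ makes
this strict unless $t=|t|$.
\end{proof}

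\begin{lem}\label{lem:residue}
In the situation of Lemma \ref{lem:roots}, let $q$ be holomorphic for
$0<|t|<R$. For any $a'<a$ and $b'>b$ sufficiently close to $a$ and $b$, there
is a constant $C$ with the following property. If $X,Y\succeq0$ converge for
$0<|t|<R$, and $(X+Y)q=P(u)u'$ for some polynomial $P$, then
\[
\left|\frac{q(a)}{u'(a)}Y(a)-\frac{q(b)}{u'(b)}X(b)\right|
\le C\bigl(Y(a')+X(b')\bigr).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:roots}, the only zeros of $u-w$ in $a\le|t|\le b$ are the
simple zeros $a$ and $b$. Since zeros are isolated, the same holds in any
slightly larger annulus $a'\le|t|\le b'$. Write
\[
I_r(Z)=\frac1{2\pi i}\oint_{|t|=r}\frac{Z(t)q(t)}{u(t)-w}\,dt,
\]
and fix $r\in(a,b)$. The map $u$ sends the circle $|t|=r$ to a closed curve
in the half-plane $\Re z<w$, where $P(z)/(z-w)$ is holomorphic. Substituting
$z=u(t)$ and applying Cauchy's theorem, we get
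\[
I_r(Y)+I_r(X)=0 .
\]
In the first integral, shrink the circle to radius $a'$, crossing the pole at
$a$. In the second, expand it to radius $b'$, crossing the pole at $b$. The
result is
\begin{equation}\label{eq:identity}
\frac{q(a)}{u'(a)}Y(a)-\frac{q(b)}{u'(b)}X(b)=-I_{a'}(Y)-I_{b'}(X).
\end{equation}
We have $|Y|\le Y(a')$ on the inner circle and $|X|\le X(b')$ on the outer
one. So we may take for $C$ the maximum of $|tq(t)/(u(t)-w)|$ on these two
circles.
\end{proof}

\section{The main theorem}\label{sec:main}

Let $\nu(p)$ denote the order of vanishing of $p$ at $0$, with
$\nu(0)=\infty$, and put $Lp(t)=tp'(t)/p(t)$. We fix convergent real power
series $f$, $g$, $h$ satisfying Rains's hypotheses:
\begin{enumerate}
\item $f(0)=h(0)=1$, $g(0)=0$, $g'(0)=1$, and $f$ is not constant.
\item $f\succeq0$ and $1/g\succeq0$.
\item $Lg$ has a smallest positive zero, $t_0$.
\item The series $f$, $t/g$, $f/h$, $f'/h$ converge in a disc of radius
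greater than $t_0$.
\item $1/h>0$ on $[0,t_0]$.
\end{enumerate}
(That $f$ is not constant is assumed in the text of \cite[Section 3]{R}.
Without it the point $t'_0$ in the theorem does not exist.) Let $\cA_m$ be
the set of all power series $A\succeq0$ of the form
\[
A=h\sum_{i=0}^m c_if^{m-i}g^i,
\]
and let $d_m$ be the supremum of $\nu(A-1)$ over $A\in\cA_m$.

Since $Lg(0)=1$, the function $g$ is positive and strictly increasing on
$(0,t_0]$, and $g'(t_0)=0$. The series
\[
u=f/g=t^{-1}+\cdots\succeq0
\]
is strictly convex on $(0,t_0]$, tends to $\infty$ at $0$, and has
$u'(t_0)=f'(t_0)/g(t_0)>0$. Hence $u$ has its minimum at a point
$t_1\in(0,t_0)$, and there is a unique $t'_0<t_1$ with $u(t'_0)=u(t_0)$. More
generally, each $a\in[t'_0,t_1)$ has a unique partner
$\sigma(a)\in(t_1,t_0]$ with $u(\sigma(a))=u(a)$. By the implicit function
theorem, $\sigma$ is analytic in a neighborhood of $[t'_0,t_1)$.

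The next lemma, the general form of \eqref{eq:binomial}, says that a large
gap determines the values of $A$ asymptotically.

\begin{lem}\label{lem:value}
Let $t'_0<a<t_1$, $b=\sigma(a)$, and $\delta>Lg(a)$. Suppose that
$A_m\in\cA_m$ and $\nu(A_m-1)\ge\delta m$ for all $m$ in an infinite set of
positive integers. Then, as $m\to\infty$ in this set,
\begin{equation}\label{eq:value}
A_m(a)-1\sim\frac{h(a)}{h(b)}\left(\frac{g(a)}{g(b)}\right)^m .
\end{equation}
\end{lem}

\begin{proof}
We recall Pringsheim's theorem \cite[Theorem IV.6]{FS}: a power series
$\succeq0$ with finite radius of convergence $\rho>0$ is singular at $\rho$.
The functions $f$, $g=t/(t/g)$ and $h=f/(f/h)$ are analytic along $[0,t_0]$,
because the denominators are positive there. So $A_m$ has radius of
convergence greater than $t_0$. Put
\[
X=g^{-m},\qquad Y=(A_m-1)g^{-m},\qquad
q=\frac{u'}h=\frac{f'}{h}\cdot\frac1g+\frac fh\cdot\Bigl(\frac1g\Bigr)'.
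\]
All three series converge for $0<|t|\le t_0$. We have $X,Y\succeq0$, since
$\delta m>0$ forces $A_m(0)=1$. Moreover $(X+Y)q=u'\sum_ic_iu^{m-i}$. Thus
Lemma \ref{lem:residue}, with $R=t_0$, gives
\begin{equation}\label{eq:compare}
\left|\frac{Y(a)}{h(a)}-\frac{X(b)}{h(b)}\right|\le C\bigl(Y(a')+X(b')\bigr),
\end{equation}
with $a'$, $b'$, $C$ independent of $m$. We may assume that $b'<t_0$ and that
$Lg<\delta$ on $[a',a]$.

Since $g(b)<g(b')$, we have $X(b')=o(1)X(b)$. The function
$t^{-\delta m}(A_m(t)-1)$ is nondecreasing, and $t^\delta/g(t)$ is strictly
increasing on $[a',a]$, so
\[
Y(a')\le\left(\frac{(a')^\delta/g(a')}{a^\delta/g(a)}\right)^mY(a)=o(1)Y(a).
\]
Hence \eqref{eq:compare} says that $Y(a)/h(a)\sim X(b)/h(b)$, which is
\eqref{eq:value}.
\end{proof}

\begin{thm}[Rains]\label{thm:main}
Under hypotheses 1--5,
\[
\limsup_{m\to\infty}\frac{d_m}m\le Lg(t'_0),
\]
where $t'_0$ is the point of $(0,t_0)$ at which $f/g$ takes the same value as
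at $t_0$.
\end{thm}

\begin{proof}
Otherwise there are $\delta>Lg(t'_0)$ and, for infinitely many $m$, series
$A_m\in\cA_m$ with $\nu(A_m-1)\ge\delta m$. For all $a$ in some interval
$(t'_0,t'_0+\epsilon)$ we have $Lg(a)<\delta$, so Lemma \ref{lem:value} gives
\begin{equation}\label{eq:psi}
\psi(a):=\frac{g(a)}{a^\delta g(\sigma(a))}
=\lim_m\Bigl(a^{-\delta m}\bigl(A_m(a)-1\bigr)\Bigr)^{1/m}.
\end{equation}
The right side is a limit of nondecreasing functions of $a$, so
$L\psi(t'_0)\ge0$. But $g\circ\sigma$ is stationary at $t'_0$, because
$\sigma(t'_0)=t_0$ and $g'(t_0)=0$. Therefore
$L\psi(t'_0)=Lg(t'_0)-\delta<0$, a contradiction.
\end{proof}

\begin{rem}
The saddle-point estimate \cite[Lemma 2.3]{R} needs the coefficient of $t$ in
$t/g$ to be positive. This holds in the applications, but it is not among the
hypotheses of the theorem. The proof above needs no such condition.
\end{rem}

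\section{Applications}\label{sec:apps}

The bounds of \cite[Section 4]{R} follow from Theorem \ref{thm:main} exactly
as they do there. We record the two basic cases, using the theorems of
Gleason and Hecke \cite[Chapter 7]{CS}. In both, $8$ divides $n$, and we put
$m=[n/24]$ and $e=n/8-3m$. Since $e\in\{0,1,2\}$, only three series $h$
occur.

\begin{thm}[Krasikov--Litsyn]\label{thm:codes}
Doubly-even self-dual binary codes of length $n\to\infty$ satisfy
$\limsup d/n\le(1-5^{-1/4})/2$.
\end{thm}

\begin{proof}
Define $A$ by $A(y^4)=W(1,y)$, so that $\nu(A-1)=d/4$. Gleason's theorem says
that $A\in\cA_m$ for
\[
f=(1+14t+t^2)^3,\qquad g=t(1-t)^4,\qquad h=(1+14t+t^2)^e .
\]
The hypotheses hold, with $Lg=(1-5t)/(1-t)$ and $t_0=1/5$. For
$y^*=(1-y)/(1+y)$, direct substitution gives
\begin{equation}\label{eq:macw}
g\bigl((y^*)^4\bigr)=2^{12}(1+y)^{-24}g(y^4),
\end{equation}
and the same identity for $f$. Thus $u((y^*)^4)=u(y^4)$. As
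$y_0<y_0^*=5^{-1/4}$, it follows that $t'_0=y_0^4$. The left side of
\eqref{eq:macw} is stationary at $y_0$, so logarithmic differentiation gives
$Lg(t'_0)=6y_0/(1+y_0)=3(1-5^{-1/4})$. Finally,
$d/n\sim\nu(A-1)/(6m)$.
\end{proof}

\begin{rem}
With $a=y^4$ and $b=(y^*)^4$, formula \eqref{eq:value} becomes
\eqref{eq:binomial}.
\end{rem}

\begin{thm}[Rains]\label{thm:lattices}
Let $s_0=0.52352\ldots$ be the positive root of
$24\sum_{k\ge1}k/(e^{2\pi ks}-1)=1$. Even unimodular lattices of dimension
$n\to\infty$ and minimum norm $\mu$ satisfy
$\limsup\mu/n\le s_0/(2\pi)=0.08332\ldots$.
\end{thm}

\begin{proof}
The theta series $A=\sum_vt^{(v,v)/2}$ has $\nu(A-1)=\mu/2$. Hecke's theorem
says that $A\in\cA_m$ for $f=E_4^3$, $g=t\prod_k(1-t^k)^{24}$ and $h=E_4^e$,
where $E_4$ is the theta series of the $E_8$ lattice. Here
$Lg=1-24\sum_kkt^k/(1-t^k)$, so the hypotheses hold with
$t_0=\exp(-2\pi s_0)$. Both $f$ and $g$ are multiplied by $s^{12}$ when
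$t=\exp(-2\pi s)$ is replaced by $\exp(-2\pi/s)$. Since $s_0<1$, we get
$t'_0=\exp(-2\pi/s_0)$, and logarithmic differentiation of this rule at $s_0$
gives $Lg(t'_0)=6s_0/\pi$. Finally, $\mu/n\sim\nu(A-1)/(12m)$.
\end{proof}

\section{Extensions}\label{sec:ext}

Under one further hypothesis, Rains \cite[Theorem 6.1]{R} showed that
$(d_m-Lg(t'_0)m)/\sqrt m\to-\infty$. Using \eqref{eq:identity} at complex
points gives a gain linear in $m$, with no further hypothesis. (For a recent
use of harmonic majorants in the linear programming bound for general binary
codes, see \cite{S}.)

\begin{thm}\label{thm:strict}
Under hypotheses 1--5, $\limsup_{m\to\infty}d_m/m<Lg(t'_0)$.
\end{thm}

\begin{proof}
Put $\delta=Lg(t'_0)>0$. If the claim fails, Theorem \ref{thm:main} provides
$A_m\in\cA_m$, for infinitely many $m$, such that $\nu_m=\nu(A_m-1)$
satisfies $\nu_m/m\to\delta$. We show that \eqref{eq:value} then holds on
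both sides of $t'_0$, and that this is impossible.

The function $\ell(s)=-\log g(e^s)$ has $\ell''>0$, by the Cauchy--Schwarz
inequality, since $1/g\succeq0$ is not a monomial. So $Lg$ is strictly
decreasing, and Lemma \ref{lem:value} gives \eqref{eq:value} for every
$a\in(t'_0,t_1)$. For $z=x+iy$ in a small disc about $0$, put
\[
a=t'_0e^z,\qquad b=\sigma(a)=t_0e^{-\kappa z+O(z^2)},\qquad
E_m(z)=g(t_0)^m\left(\frac{Y(a)}{h(a)}-\frac{X(b)}{h(b)}\right).
\]
Here $\kappa>0$, and $X,Y$ are as in the proof of Lemma \ref{lem:value}. The
functions $m^{-1}\log|E_m|$ are subharmonic. They are uniformly bounded
above, by \eqref{eq:value} at one fixed point larger than all the $|a|$.
Hence the upper semicontinuous regularization $\phi$ of their upper limit is
subharmonic, possibly identically $-\infty$ \cite[Theorem 3.4.3]{Ra}.

We first claim that, for some constants $C,c>0$,
\begin{equation}\label{eq:quadratic}
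\phi(z)\le Cx^2-cy^2 .
\end{equation}
For the term in $X$, this follows from $g'(t_0)=0$, which gives
\[
\log|g(t_0)/g(b)|=\tfrac12\kappa^2\ell''(\log t_0)(x^2-y^2)+O(|z|^3).
\]
For the term in $Y$, Taylor expansion of $\ell$ gives
\[
|Y(a)|\le|g(|a|)/g(a)|^m\,Y(|a|)\le e^{-cmy^2}Y(|a|).
\]
Moreover,
\begin{equation}\label{eq:real}
\limsup_m g(t_0)Y(|a|)^{1/m}\le
\begin{cases}
g(t_0)/g(\sigma(|a|)),&x>0,\\
e^{\delta x}g(t'_0)/g(|a|),&x\le0.
\end{cases}
\end{equation}
The first case follows from \eqref{eq:value}. For the second, use
$A_m(|a|)-1\le(|a|/t)^{\nu_m}(A_m(t)-1)$ with $t>t'_0$, apply
\eqref{eq:value} at $t$, and let $t\to t'_0$. Both bounds in \eqref{eq:real}
are $e^{O(x^2)}$, which proves \eqref{eq:quadratic}.

Next let $D$ be the disc $|z-r|<r$, with $r>0$ small. In $D$ we have
$|z|^2<2rx$, so $t'_0<|a|<t_1<|b|<t_0$. By Lemma \ref{lem:roots}, the only
zeros of $u-u(t_0)$ in $t'_0\le|t|\le t_0$ are the simple zeros $t'_0$ and
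$t_0$. So for small $r$, the only zeros of $u-u(a)$ there are the simple
zeros $a$ and $b$. Also $\Re u\le u(t_1)<\Re u(a)$ on $|t|=t_1$. The
derivation of \eqref{eq:identity} therefore applies to the circles of radii
$t'_0$, $t_1$, $t_0$, and gives
\[
|E_m(z)|\le C_z\,g(t_0)^m\bigl(Y(t'_0)+X(t_0)\bigr)
\]
with $C_z$ independent of $m$. By \eqref{eq:real} with $x=0$, we conclude
that $\phi\le0$ on $D$.

Since $D$ is tangent to the imaginary axis, \eqref{eq:quadratic} shows that
$\phi<0$ somewhere in $D$. By the maximum principle, $\phi<0$ throughout $D$,
so $\phi\le-\eta$ on $|z-r|=r/2$ for some $\eta>0$. A second use of the
maximum principle gives $\phi(z)\le\eta\log_2(|z-r|/r)$ for $r/2<|z-r|<r$.
Thus $\phi(z)\le-c'|z|$, with $c'>0$, for small $z\ne0$ with
$|\arg z|\le\pi/3$. The mean of $\phi$ over a small circle $|z|=\rho$ is then
at most $-c'\rho/3+C\rho^2<0$. Hence $\phi(0)<0$, and so $\phi<0$ near $0$.

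For small real $z$ we now have $E_m(z)\to0$, while $g(t_0)^mX(b)\ge1$. So
\eqref{eq:value} holds for all real $a$ near $t'_0$, and the function $\psi$
of \eqref{eq:psi} equals $\lim_m(a^{-\nu_m}(A_m(a)-1))^{1/m}$ there. It
follows that $\log\psi$ is a nondecreasing convex function of $\log a$ near
$t'_0$. Its derivative at $t'_0$ is $Lg(t'_0)-\delta=0$, so $\psi$ is
constant just to the left of $t'_0$.

Because $u''(t_1)>0$, the map $\sigma$ extends to an analytic involution of
$[t'_0,t_0]$ fixing $t_1$. By analytic continuation, $\psi$ is constant on
this interval, and so is $\psi(a)\psi(\sigma(a))=(a\sigma(a))^{-\delta}$.
Thus $\sigma(a)=t_1^2/a$, and comparing Laurent coefficients in
$u(t)=u(t_1^2/t)$ shows that $tu=f\cdot(t/g)$ is a polynomial of degree $2$.
Both factors are $\succeq0$ and $f$ is not constant, so $t/g$ has degree at
most $1$. Then $(1/g)'=-t^{-2}$, contradicting $g'(t_0)=0$.
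\end{proof}

\begin{rem}
In particular, the constants in Theorems \ref{thm:codes} and
\ref{thm:lattices} can each be lowered by a positive amount. The proof gives
no explicit value for that amount.
\end{rem}

\end{document}
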